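\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title{A short proof of the Liouville theorem\\ for Grushin-type metrics%
\thanks{MSC: 30C35, 53A30. Keywords: Grushin space, Liouville theorem,
Hyperbolic space, Weyl tensor.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Morbidelli's classification of the conformal maps of the
Grushin space $\R^p\times\R^q$, $p\ge3$. Off the singular set, the Grushin metric is
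conformal to the product of a hyperbolic space and a sphere. The Weyl tensor of this
product has constant nonzero length, so conformal maps are isometries of it. Such a
map can then be identified from its value and its differential at a single point,
and no differential equation has to be solved.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of \cite{Mo},
which lists the conformal maps of a Grushin space. Fix $\alpha>0$ and put
$a=\alpha+1$. On $\M=\R^p\times\R^q$, with points $z=(x,y)$, let $d$ be the control
distance of the vector fields
\begin{equation}\label{fields}
X_j=\frac{\partial}{\partial x_j},\qquad
Y_k=a|x|^{\alpha}\frac{\partial}{\partial y_k},\qquad 1\le j\le p,\quad 1\le k\le q
\end{equation}
(its definition is recalled in Subsection \ref{control}). A homeomorphism
$f:\Omega\to\Omega'$ between open subsets of $\M$ is called \emph{conformal} if, for
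every $z\in\Omega$,
\begin{equation}\label{conf}
\lim_{\zeta\to z}\frac{d(f(\zeta),f(z))}{d(\zeta,z)}
\quad\text{exists and belongs to } \left]0,+\infty\right[ .
\end{equation}

The basic examples are the isometries
\begin{equation}\label{gamma}
\Gamma(x,y)=(Ax,By+c),\qquad A\in O(p),\ B\in O(q),\ c\in\R^q,
\end{equation}
the dilations $\delta_t(x,y)=(tx,t^ay)$, $t>0$, and the inversion
$z\mapsto\delta_{\|z\|^{-2}}z$ of Monti and Morbidelli \cite{MM}, where
$\|z\|=(|x|^{2a}+|y|^2)^{1/(2a)}$. We call \emph{elementary} the maps
\begin{equation}\label{elem}
E(z)=\Gamma\Big(\delta_{t\|(x,y-b)\|^{s}}(x,y-b)\Big),
\end{equation}
with $\Gamma$ as in \eqref{gamma}, $t>0$, $b\in\R^q$ and $s\in\{0,-2\}$. The domain of
$E$ is $\M$ if $s=0$ and $\M\setminus\{(0,b)\}$ if $s=-2$.

\begin{theorem}[Morbidelli]\label{main}
Let $p\ge3$ and $q\ge1$. Every homeomorphism $f:\Omega\to\Omega'$ between connected
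open subsets of $\M$ which satisfies \eqref{conf} is the restriction of an elementary
map.
\end{theorem}

The statement fails for $p=2$, see \cite{Mo}. Put $Z=\{x=0\}$ and
$\M_0=\M\setminus Z$. On $\M_0$ the fields \eqref{fields} are orthonormal for the
Riemannian metric
\[
\wh g=|dx|^2+\frac{|dy|^2}{a^2|x|^{2\alpha}} .
\]
As in \cite{Mo}, Ferrand's general regularity theorem \cite{F} will be used to deduce
Theorem \ref{main} from its smooth version.

\begin{theorem}[Morbidelli]\label{smooth}
Let $p\ge3$ and $q\ge1$. Let $f:\Omega\to\Omega'$ be a smooth diffeomorphism between
connected open subsets of $\M_0$, with $f^*\wh g=u^{-2}\wh g$ for some positive
function $u$. Then $f$ is the restriction of an elementary map.
\end{theorem}

The only earlier proof known to us is the one in \cite{Mo}. It works with the warped
product metric $a^2|x|^{2\alpha}\wh g$. Certain cones defined by the Weyl tensor are
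computed, and they show that $f$ preserves or exchanges the two factors. In each case
the transformation law of the Ricci tensor gives a second order system for the
conformal factor. The analysis of these systems excludes the exchange and determines
the conformal factor. A separate classification of the local isometries of the warped
product ends the proof.

We use instead the metric $h=a^2|x|^{-2}\wh g$, which is a \emph{direct} product of a
hyperbolic space and a sphere, and in particular is homogeneous. The proof then
consists of three observations.
\begin{enumerate}
\item The length of the Weyl tensor of $h$ is a nonzero constant, so $f$ is an
isometry of $h$.
\item The two factors give the eigenspaces of the Ricci tensor, so $df$ preserves them.
\item Consequently $f$ agrees to first order at one point with an elementary map. Both
are isometries of $h$, so they agree everywhere.
\end{enumerate}
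The cones, the differential systems and the classification of the isometries of the
warped product all disappear. Nor do we need the Euclidean Liouville theorem or a
description of the isometry group of hyperbolic space.

The ingredients have the following sources. The coordinates of Section \ref{prelim},
and the form of the inversion in them, are taken from \cite{Mo}. An identity
equivalent to $f^*h=h$ also occurs in \cite[Subsection 3.2]{Mo}. There it is derived
for maps already known to preserve the factors, and it serves to simplify the
differential system. Hyperbolic symmetry of Grushin operators was exploited by Beckner
\cite{Be} and in \cite{MM,CFMS}, and for $\alpha=0$ the product model is the classical
conformal description of $\R^{p+q}\setminus\R^q$. The use of a nonvanishing Weyl tensor
to turn conformal maps into isometries is an old device, see Nagano \cite{N}; for
spaces with parallel Weyl tensor see Cahen and Kerbrat \cite[Proposition 2.1]{CK} and
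the account in \cite{LT}. We test $W\neq0$ by the easy half of Kulkarni's criterion
for conformal flatness \cite{K}. What we need of these ideas is proved below. For
conformal maps of the Grushin plane, see \cite{GJR,Wa}. The classification of
umbilical hypersurfaces, a separate result of \cite{Mo}, is not treated here.

Section \ref{prelim} describes the metric $h$ and the elementary maps, and states the
regularity theorem. Both theorems are proved in Section \ref{proof}. The textbook
facts of Riemannian geometry that we use are recalled in an appendix.

\medskip\noindent\textbf{Notation.} We write $K(U,V)$ for the sectional curvature of
the plane spanned by $U,V$, and $W$ for the Weyl tensor of type $(0,4)$. Bars without
a subscript denote the Euclidean norm. In $\R^{1+q}=\R\times\R^q$ we put $e=(1,0)$, we
denote by $\sigma_v$ the Euclidean reflection in the hyperplane $v^\perp$, and for
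$B\in O(q)$ we let $\wh B(r,y)=(r,By)$.

\section{Preliminary facts on the Grushin space}\label{prelim}

\subsection{The product metric}

On $\M_0$ use the coordinates $r=|x|^a$, $y$ and $\theta=x/|x|\in\mathbb S^{p-1}$.
Since $|dx|^2=(d|x|)^2+|x|^2|d\theta|^2$ and $dr/r=a\,d|x|/|x|$, we have
\begin{equation}\label{h}
h:=\frac{a^2}{|x|^2}\,\wh g=\frac{dr^2+|dy|^2}{r^2}+a^2|d\theta|^2 .
\end{equation}
Thus $(\M_0,h)$ is the Riemannian product $\HH\times\Sp$. Here
$\HH=\{w=(r,y):r>0\}$ is the hyperbolic space of dimension $q+1$ and curvature $-1$,
and $\Sp$ is the sphere of dimension $p-1$ and curvature $a^{-2}$. Both factors are
homogeneous, hence so is $(\M_0,h)$.

Write $T_P\M_0=T_P\HH\oplus T_P\Sp$. As in any Riemannian product, a plane tangent to
a factor has the curvature it has in that factor, while $K(U,V)=0$ for $U\in T_P\HH$
and $V\in T_P\Sp$. The Ricci endomorphism is therefore
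\begin{equation}\label{ricci}
\mathrm{Ric}=-q\,\mathrm{Id}\ \text{ on } T_P\HH,\qquad
\mathrm{Ric}=(p-2)a^{-2}\,\mathrm{Id}\ \text{ on } T_P\Sp .
\end{equation}

\subsection{Elementary maps in the product model}\label{model}

In the coordinates $(w,\theta)$ we have $\|z\|^a=|w|$ and
$\delta_t(w,\theta)=(t^aw,\theta)$. So, with $\tau=t^a$, the map \eqref{elem} becomes
\begin{equation}\label{elem2}
E(w,\theta)=\big(\tau\wh B J(w)+(0,c),\,A\theta\big),\qquad
J(w)=|w-(0,b)|^{s}\big(w-(0,b)\big).
\end{equation}
For $s=0$ the map $J$ is a translation in $y$. For $s=-2$ it is a Euclidean inversion
composed with such a translation, and
\begin{equation}\label{dJ}
dJ_w=|w-(0,b)|^{-2}\,\sigma_{w-(0,b)} .
\end{equation}
Each of the maps $J$ and $w\mapsto\tau\wh Bw+(0,c)$ multiplies the height $r$ and the
Euclidean length of tangent vectors by the same factor, so it is an isometry of $\HH$.
Hence \emph{every elementary map is an isometry of $(\M_0,h)$}. The next lemma
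prescribes such a map to first order at a point.

\begin{lemma}\label{jet}
Let $P,P'\in\M_0$, and let $L:T_P\M_0\to T_{P'}\M_0$ be a linear isometry for $h$ which
maps $T_P\HH$ onto $T_{P'}\HH$ and $T_P\Sp$ onto $T_{P'}\Sp$. Then there is an
elementary map $E$ with $E(P)=P'$ and $dE_P=L$.
\end{lemma}

\begin{proof}
Write $P=(w,\theta)$, $P'=(w',\theta')$ and $L=L_\HH\oplus L_\Sp$. Define $A\in O(p)$
by $A\theta=\theta'$ and $A=L_\Sp$ on $\theta^\perp$.

The map $L_\HH$ is a linear Euclidean similarity of $\R^{1+q}$. Let $v$ be the
Euclidean unit vector which it sends to a positive multiple of $e$. We choose $J$ so
that $dJ_w$ does the same. If $v=e$, take $s=0$ and $b=0$. If $v\ne e$, the first
component of $e-v$ is positive, so $w=(0,b)+\mu(e-v)$ for some $b\in\R^q$ and $\mu>0$.
Take this $b$ and $s=-2$. By \eqref{dJ}, $dJ_w$ is a positive multiple of the
reflection $\sigma_{e-v}$, which exchanges $v$ and $e$.

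In both cases $L_\HH\circ(dJ_w)^{-1}$ is a linear similarity sending $e$ to a positive
multiple of $e$. It therefore equals $\tau\wh B$ for some $\tau>0$ and $B\in O(q)$. It
is also an isometry from $T_{J(w)}\HH$ to $T_{w'}\HH$, so the height of $w'$ is $\tau$
times the height of $J(w)$. This means that $w'=\tau\wh BJ(w)+(0,c)$ for some
$c\in\R^q$. With these parameters, \eqref{elem2} is the required map.
\end{proof}

\subsection{Control distance and regularity}\label{control}

This subsection is needed only to pass from Theorem \ref{smooth} to Theorem \ref{main}.
The distance $d(z,z')$ is the infimum of the lengths
$\int(|\xi|^2+|\eta|^2)^{1/2}dt$ of the absolutely continuous paths $\gamma$ from $z$ to
$z'$ with $\dot\gamma=\sum\xi_jX_j(\gamma)+\sum\eta_kY_k(\gamma)$ almost everywhere. It
induces the Euclidean topology; see \cite{FL}. For paths in $\M_0$ this length is the
$\wh g$-length. Small closed $\wh g$-balls about a point $z\in\M_0$ are compact, and a
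sufficiently short path from $z$ cannot leave such a ball. Hence
\begin{equation}\label{local}
d(\zeta,z)=d_{\wh g}(\zeta,z)\qquad\text{for $z\in\M_0$ and all $\zeta$ close to $z$.}
\end{equation}

We quote the following result, which holds on arbitrary Riemannian manifolds and plays
the same role in \cite{Mo}.

\begin{theorem}[Ferrand \cite{F}]\label{ferrand}
Let $f:(N,g)\to(N',g')$ be a homeomorphism between smooth Riemannian manifolds of
dimension $n\ge3$. Assume that $d_{g'}(f(\zeta),f(z))/d_g(\zeta,z)$ has a finite positive
limit as $\zeta\to z$, for every $z\in N$. Then $f$ is a smooth diffeomorphism, and
$f^*g'=u^{-2}g$ for a smooth positive function $u$.
\end{theorem}

Another proof is given in \cite[Theorem 4.4]{LS}, for maps which are $1$-quasiconformal
in the analytic sense. Our hypothesis implies this property. Indeed, in charts $f$ has
locally bounded linear dilatation, so it is locally quasiconformal
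\cite[Theorem 34.1]{V}. In particular it is of class $W^{1,n}_{\rm loc}$ and
differentiable almost everywhere, and by hypothesis its differential is a similarity
wherever it exists.

\section{Proof of the Liouville theorem}\label{proof}

Throughout this section $p\ge3$ and $q\ge1$, so that both $\HH$ and $\Sp$ have
dimension at least $2$.

\subsection{The conformal factor in the metric $h$}

\begin{proposition}\label{isom}
Let $f$ be a smooth diffeomorphism between open subsets of $\M_0$ with
$f^*h=\lambda^2h$ for a positive function $\lambda$. Then $\lambda\equiv1$.
\end{proposition}

\begin{proof}
Since $(\M_0,h)$ is homogeneous, $|W_h|_h$ is a constant $C$. To see that $C\neq0$,
take orthonormal vectors $U_1,U_2\in T_P\HH$ and $V_1,V_2\in T_P\Sp$. Then
\begin{equation}\label{four}
K(U_1,U_2)+K(V_1,V_2)-K(U_1,V_1)-K(U_2,V_2)=-1+a^{-2}\ne0 .
\end{equation}
If $W_h$ were zero, \eqref{schouten} would give $K(U,V)=\Pi(U,U)+\Pi(V,V)$ for all
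orthonormal $U,V$, where $\Pi$ is the Schouten tensor, and the left-hand side of
\eqref{four} would vanish. Thus $C>0$. Now the scaling law \eqref{scaling} gives
\[
C=|W_h|_h\circ f=|W_{f^*h}|_{f^*h}=\lambda^{-2}|W_h|_h=\lambda^{-2}C ,
\]
whence $\lambda\equiv1$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{smooth}]
The metrics $h$ and $\wh g$ are conformal, so $f^*h=h$ by Proposition \ref{isom}. Fix
$P\in\Omega$. Since $f$ is an isometry, $df_P$ intertwines the Ricci endomorphisms at
$P$ and $f(P)$. The two eigenvalues in \eqref{ricci} have opposite signs, so $df_P$ maps
$T_P\HH$ onto $T_{f(P)}\HH$ and $T_P\Sp$ onto $T_{f(P)}\Sp$. By Lemma \ref{jet} there is
an elementary map $E$ with $E(P)=f(P)$ and $dE_P=df_P$. Both $f$ and $E$ are isometries
of $h$, and $\Omega$ is connected. Hence $f=E$ on $\Omega$, by fact (ii) of the appendix.
\end{proof}

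\begin{proof}[Proof of Theorem \ref{main}]
The set $Z$ is a linear subspace of codimension $p\ge2$. Removing it from a connected
open set therefore leaves a connected, open and dense subset. Apply this first to
$\Omega$ and then to $f(\Omega\setminus Z)$. Since $f$ is a homeomorphism, we find that
\[
\Omega_0=f^{-1}\big(f(\Omega\setminus Z)\setminus Z\big)
\]
is connected, open and dense in $\Omega$. Both $\Omega_0$ and $f(\Omega_0)$ lie in $\M_0$.
By \eqref{conf}, \eqref{local} and Theorem \ref{ferrand}, the map
$f:\Omega_0\to f(\Omega_0)$ satisfies the hypotheses of Theorem \ref{smooth}. So $f$
coincides on $\Omega_0$ with a map $E$ of the form \eqref{elem}.

If $s=-2$, then $\|E(z)-(0,c)\|=t\|(x,y-b)\|^{-1}\to\infty$ as $z\to(0,b)$. As $f$ is
continuous and $\Omega_0$ is dense in $\Omega$, this forces $(0,b)\notin\Omega$. Thus for
either value of $s$ the map $E$ is defined and continuous on $\Omega$, and $f=E$ on
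$\Omega$ by density.
\end{proof}

\begin{remark}
Formula \eqref{four} shows where the hypotheses enter. The vectors $U_1,U_2$ exist
because $q\ge1$, the vectors $V_1,V_2$ exist because $p\ge3$, and the right-hand side is
nonzero because $\alpha>0$. In the Euclidean case $\alpha=0$ the curvatures of the two
factors cancel.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Let $(N,g)$ be a Riemannian manifold of dimension $n\ge4$.

\medskip\noindent(i) \emph{The Weyl tensor} (see \cite[Sections 1.G and 1.J]{Bes}). Let
$\Pi=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n-1)}\,g\big)$ be the Schouten
tensor. By definition, $W$ is the curvature tensor minus the Kulkarni--Nomizu product of
$\Pi$ and $g$. Evaluated on an orthonormal pair $U,V$, this definition reads
\begin{equation}\label{schouten}
K(U,V)=W(U,V,U,V)+\Pi(U,U)+\Pi(V,V).
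\end{equation}
For a smooth positive function $\lambda$ one has $W_{\lambda^2g}=\lambda^2W_g$. Passing
from $g$ to $\lambda^2g$ multiplies the norm of a fixed $(0,4)$ tensor by $\lambda^{-4}$,
so
\begin{equation}\label{scaling}
|W_{\lambda^2g}|_{\lambda^2g}=\lambda^{-2}\,|W_g|_g .
\end{equation}

\medskip\noindent(ii) \emph{Uniqueness of isometries} (see \cite[Chapter 3]{ON}). If $N$
is connected, two local isometries $N\to N'$ with the same value and the same
differential at one point are equal. Indeed, the set of points where their values and
differentials agree is closed by continuity, and it is open because local isometries
commute with the exponential maps.

\end{document}
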